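\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\VOL}{\operatorname{vol}}
\newcommand{\CONV}{\operatorname{conv}}
\newcommand{\INT}{\operatorname{int}}

\begin{document}

\title{Self-affinity under glass-cuts in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richter determined the topological discs that can be divided into $n$ affine images of themselves by successive straight cuts. We treat every dimension and every compact set that is the closure of its interior. Such a set has this property for some $n\ge2$ if and only if it is affinely equivalent to $\{(x,\ell(x)z):x\in B,\ z\in P\}$, where $P$ is a convex polytope with the same property, $\ell$ is a non-zero affine function and the base $B$ is arbitrary. A refined version keeps track of $n$ and covers all dissections of convex bodies. It gives a corrected form of Valette's conjecture in all dimensions.

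We also prove that almost no convex quadrangle can be dissected, by glass-cuts or otherwise, into four affine images of itself. So Richter's bound $n\ge5$ for the $n$-self-affinity of all convex quadrangles is optimal.
\end{abstract}

\subjclass[2010]{52C22 (primary); 52C20; 52A20; 52B45 (secondary).}
\keywords{Self-affine; glass-cut dissection; convex polytope; Valette's conjecture; quadrangle}

\maketitle

\section{Background and main results}

A \emph{body} is a non-empty compact subset of $\R^d$ that is the closure of its interior. A \emph{dissection} represents it as a finite union of bodies, the \emph{pieces}, with mutually disjoint interiors. A dissection of $K$ into $n\ge2$ affine images of $K$ is an \emph{$n$-self-affinity}. If one exists, $K$ is \emph{$n$-self-affine}, or just \emph{self-affine}. A \emph{glass-cut} is a dissection into two pieces whose intersection lies in a hyperplane. Repeated glass-cuts of pieces produce \emph{gc-dissections}, and these define \emph{$n$-gc-self-affine} and \emph{gc-self-affine} bodies.

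Richter \cite[Theorem~1]{R24} proved that the gc-self-affine topological discs in the plane are the triangles and the convex quadrangles, and he found all possible $n$. Triangles and trapezoids admit every $n\ge2$. Any other convex quadrangle admits no even $n$ and every odd $n\ge7$. It admits $n=5$ exactly if it is not an affine kite, and $n=3$ exactly if it belongs to one of three explicit one-parameter families.

In higher dimensions, earlier work concerns convex bodies and arbitrary dissections. Valette conjectured that a self-affine convex body is a polytope or a direct product of a polytope and a convex body of lower dimension, see \cite{V11a}. This holds in the plane \cite{R12}. Voynov disproved it for $d=4$ \cite{V11a} and then for all $d\ge3$, and he described the self-affine convex bodies in $\R^3$ \cite{V13}. Further results are in \cite{V11b,VP15}.

We replace direct products by twisted ones. Let $B\subseteq\R^k$ be a body (a point if $k=0$), and let $\ell_1,\dots,\ell_s$ be affine functions on $\R^k$, none identically zero. For $R\subseteq\R^{m_1}\times\dots\times\R^{m_s}$, where all $m_j\ge1$, the \emph{twisted product} is
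\[
B\ltimes R=\{(x,\ell_1(x)z_1,\dots,\ell_s(x)z_s):x\in B,\ (z_1,\dots,z_s)\in R\}.
\]
It is \emph{simple} if $s=1$. An affine image of $B\ltimes[0,1]$ is a \emph{truncated cylinder}. Our main result extends Richter's theorem to all bodies and all dimensions.

\begin{thm}\label{thm:main}
Let $K\subseteq\R^d$ be a body and let $n\ge2$.
\begin{enumerate}
\item[(i)] $K$ is gc-self-affine if and only if it is affinely equivalent to a simple twisted product $B\ltimes P$ of a body $B\subseteq\R^k$, $0\le k<d$, and a gc-self-affine convex polytope $P\subseteq\R^{d-k}$.
\item[(ii)] For $d=2$, $K$ is $n$-gc-self-affine if and only if it is a truncated cylinder or one of the $n$-gc-self-affine convex quadrangles listed above.
\end{enumerate}
Now suppose that $K$ has connected interior and is not a convex polytope.
\begin{enumerate}
\item[(iii)] For $d=3$, $K$ is $n$-gc-self-affine if and only if it is a truncated cylinder.
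\item[(iv)] For $d=4$, $K$ is $n$-gc-self-affine if and only if it is a truncated cylinder or is affinely equivalent to a simple twisted product of a planar body and an $n$-gc-self-affine convex quadrangle.
\end{enumerate}
\end{thm}

The glass-cut hypothesis can be weakened considerably. We call a dissection of $K$ into $K_1,\dots,K_n$ \emph{convex} if $W\cap\INT(K_i)$ is convex for every $i$ and every open convex set $W\subseteq K$. All gc-dissections are convex, and so are all self-affinities of convex bodies.

A \emph{box} is a product $P=P_1\times\dots\times P_s$ of full-dimensional convex polytopes $P_j\subseteq\R^{m_j}$. Given $B\ltimes P$, a box $R_1\times\dots\times R_s$ is \emph{admissible} if there are a permutation $\sigma$ and an affine automorphism $g$ of $\R^k$ with $g(B)=B$ such that, for all $j$, the function $\ell_{\sigma(j)}\circ g$ is proportional to $\ell_j$ and $R_{\sigma(j)}$ is an affine image of $P_j$. In particular, admissible boxes are affine images of $P$.

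\begin{thm}\label{thm:convex}
A body $K\subseteq\R^d$ has a convex $n$-self-affinity if and only if it is affinely equivalent to a twisted product $B\ltimes P$, with $k<d$ and pairwise non-proportional $\ell_j$, where $P$ is a box that has a dissection into $n$ admissible boxes. Moreover, $K$ is $n$-gc-self-affine if and only if the same holds with a gc-dissection of $P$. If $\INT(K)$ is connected, the $\ell_j$ can be taken non-negative on $B$.
\end{thm}

In particular, \emph{every $n$-self-affine convex body is affinely equivalent to a twisted product of a convex body and an $n$-self-affine convex polytope}. Constant functions $\ell_j$ give the direct products in Valette's conjecture, so the twisting is all that the conjecture misses. For convex bodies with $d\le3$, the structure was already known from \cite{R12,V13}.

Our last result concerns arbitrary dissections in the plane. Every convex quadrangle is $n$-self-affine for all $n\ge5$ \cite[Theorem~2]{R24}; the case $n=5$ is due to P\'or, see \cite{HR10}. Only trapezoids are $2$-self-affine. The cases $n=3,4$ were posed as \cite[Problem~3]{R24}. Richter and Zimmermann \cite{RZ25} settled $n=3$, obtaining five algebraic one-parameter families and $13$ further affine types, and left $n=4$ open. As in \cite{RZ25}, let $Q[x,y]$ be the convex quadrangle with vertices $(0,0)$, $(1,0)$, $(x,y)$, $(0,1)$, where $x,y>0$ and $x+y>1$.

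\begin{thm}\label{thm:four}
There is a non-zero polynomial $\Phi$ with integer coefficients such that, whenever $\Phi(x,y)\ne0$, the quadrangle $Q[x,y]$ is $n$-self-affine if and only if $n\ge5$.
\end{thm}

For instance, $Q[e,e^{\sqrt2}]$ is not $4$-self-affine, since its parameters are algebraically independent by the Lindemann--Weierstrass theorem. The following questions are not answered here.

\begin{problem}
Which convex polytopes of dimension $d\ge3$ are gc-self-affine? Does Theorem~\ref{thm:main}(i) hold for convex bodies when ``gc'' is deleted on both sides? Which quadrangles on the curve $\Phi=0$ are $4$-self-affine?
\end{problem}

Section~\ref{sec:convex} collects properties of convex dissections. Section~\ref{sec:graphs} represents a self-affine body as a union of graphs of affine maps. Section~\ref{sec:rigid} contains the key step, a rigidity property of linear families of polytopes. Theorems~\ref{thm:main} and~\ref{thm:convex} follow in Section~\ref{sec:proofs}. Sections~\ref{sec:weights} and~\ref{sec:four}, which are independent of the preceding ones, prove Theorem~\ref{thm:four}.

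We write $\INT$, $\CONV$ and $\VOL$ for interior, convex hull and volume, $h_*\lambda$ for the image of a measure $\lambda$ under a map $h$, and $\mathbb E$ for expectation. Polygons are denoted by listing their vertices in cyclic order.

\section{Convex dissections\label{sec:convex}}

\begin{lem}\label{lem:convex}
\begin{enumerate}
\item[(i)] Refining a convex dissection by a convex dissection of one of its pieces gives a convex dissection.
\item[(ii)] Every gc-dissection is convex.
\item[(iii)] If $K_i$ is a piece of a convex dissection of $K$ and $W\subseteq K$ is open and convex, then $W\cap\INT(K_i)=W\cap\Pi$, where $\Pi$ is an intersection of finitely many open half-spaces.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply the definition to the open convex subset $W\cap\INT(K_i)$ of the piece $K_i$ that is refined.

For (ii), it suffices to consider one cut $K=K'\cup K''$ with $K'\cap K''$ in a hyperplane $H$. Each component of $W\setminus H$ lies in one of the closed sets $K',K''$ and misses the other. So $W\cap\INT(K')$ is empty, is $W$, or is one of these components.

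For (iii), the sets $W_j=W\cap\INT(K_j)$ are open, convex and disjoint, and their union is dense in $W$. We may assume $W_i\neq\emptyset$. For every other non-empty $W_j$ choose an open half-space that contains $W_i$ and misses $W_j$. Let $\Pi$ be the intersection of these half-spaces. The open set $W\cap\Pi$ contains $W_i$ and lies in its closure, so it equals $W_i$.
\end{proof}

Taking $W=\INT(K)$ in the proof of (ii) shows that a glass-cut of a convex body is the usual cut by a hyperplane. Hence, for convex polygons, our notions agree with those of \cite{R24}.

\section{Self-affine bodies are unions of affine graphs\label{sec:graphs}}

Fix a self-affinity $K=\varphi_1(K)\cup\dots\cup\varphi_n(K)$ and put $p_i=|\det\varphi_i|$. Comparing volumes of interiors gives $\sum p_i\le1$, and comparing volumes of the bodies gives $\sum p_i\ge1$. So the uniform distribution $\lambda$ on $K$ satisfies $\lambda=\sum p_i(\varphi_i)_*\lambda$. Let $\omega=(\omega_1,\omega_2,\dots)$ be a sequence of independent random indices with distribution $(p_i)$, and put $\varphi_{\omega,r}=\varphi_{\omega_1}\circ\dots\circ\varphi_{\omega_r}$. Then
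\begin{equation}\label{eq:lambda}
\lambda=\mathbb E\,(\varphi_{\omega,r})_*\lambda\qquad\text{for all }r.
\end{equation}
As in \cite[Section~2]{R24}, we study the \emph{limit sets} $\Lambda_\omega=\bigcap_r\varphi_{\omega,r}(K)$. Every accumulation point $h$ of $(\varphi_{\omega,r})_r$ satisfies $h(K)=\Lambda_\omega$.

Let $S$ be the closure of the semigroup generated by the $\varphi_i$. It is compact, because its elements map $K$ into $K$. Let $k$ be the least rank of an element of $S$, and let $J$ be the set of elements of rank $k$. Then $k<d$, the set $J$ is compact, and $SJ\cup JS\subseteq J$. Put $m=d-k$. The next lemma is closely related to the theorem of Voynov and Protasov \cite{VP15} on invariant subspaces of compact affine semigroups.

\begin{lem}\label{lem:fibration}
Almost surely, all accumulation points of $(\varphi_{\omega,r})_r$ belong to $J$. In suitable affine coordinates $(x,y)\in\R^k\times\R^m$, every $h\in S$ has the form
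\[
h(x,y)=(g_hx,\ A_hy+b_h(x))
\]
with $g_h$ orthogonal, $A_h$ linear and $b_h$ affine. Here $h\in J$ if and only if $A_h=0$.
\end{lem}

\begin{proof}
The $(k+1)$-st largest singular value of the linear part is arbitrarily small for suitable compositions of the $\varphi_i$. Composing on both sides with elements of $S$ increases it by a bounded factor at most. Almost surely $\omega$ contains every finite word, and then this singular value of $\varphi_{\omega,r}$ tends to $0$. This proves the first claim. By \eqref{eq:lambda}, the compact set $\bigcup_{h\in J}h(K)$ has full $\lambda$-measure. So it equals $K$.

Fix $f\in J$ and put $E=f(\R^d)$. For $h\in S$, the map $fhf$ has rank $k$, so $fh$ restricts to an affine automorphism of $E$. These restrictions form a compact subsemigroup of a group, hence a compact group. Identify $E$ with $\R^k$ in such a way that this group consists of orthogonal maps.

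Let $h\in J$, $h'\in S$ and $z\in\R^d$. Since $hf$ has rank $k$, there is $z'\in E$ with $h(z')=h(z)$. Then
\[
|fh'h(z)|=|fh'h(z')|=|z'|=|fh(z')|=|fh(z)|.
\]
So the polynomials $|fh'|^2$ and $|f|^2$ agree on $K$, hence everywhere. Choose coordinates with $x=f(z)$. The first component of $h'(x,y)$ is an affine map of norm $|x|$, so it is an orthogonal map applied to $x$. Finally, the rank of $h'$ is $k$ plus the rank of $A_{h'}$.
\end{proof}

Let $B\subseteq\R^k$ be the projection of $K$. It is a body. Since $g_h$ is an isometry and $g_h(B)\subseteq B$, we have $g_h(B)=B$. We abbreviate the data of $\varphi_i$ by $g_i,A_i,b_i$. The map $\varphi_i$ sends the graph of an affine map $Y:\R^k\to\R^m$ to the graph of
\[
T_iY=(A_iY+b_i)\circ g_i^{-1}.
\]

\begin{lem}\label{lem:graphs}
There is a bounded random affine map $Y:\R^k\to\R^m$, whose distribution has support $\mathcal Y$, with the following properties.
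\begin{enumerate}
\item[(i)] For $x\in B$, the fibre $K_x=\{y:(x,y)\in K\}$ equals $\{Y'(x):Y'\in\mathcal Y\}$. Moreover, $T_i(\mathcal Y)\subseteq\mathcal Y$ for all $i$.
\item[(ii)] If the self-affinity is convex, there is an open ball $U\subseteq B$ such that, for all $x\in U$, the fibre $K_x$ is an $m$-dimensional convex polytope, $Y(x)$ is uniformly distributed on $K_x$, and the support function of $K_x$ depends affinely on $x\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The projection $\beta$ of $\lambda$ to $B$ has a bounded density $v$ with $v=\sum p_i\,v\circ g_i^{-1}$. All $v\circ g_i^{-1}$ have the same $L^2$-norm as $v$, so they equal $v$ by strict convexity. Hence $\beta$ is invariant under every $g_h$.

For $h\in J$, the set $h(K)$ is the graph of $b_h\circ g_h^{-1}$ over $B$, and $h_*\lambda$ is the lift of $\beta$ to this graph. By Lemma~\ref{lem:fibration}, almost surely $\Lambda_\omega$ is the graph over $B$ of an affine map $Y=Y_\omega$. This map is unique, and it is the limit of $b_h\circ g_h^{-1}$ along $h=\varphi_{\omega,r}$. Letting $r\to\infty$ in \eqref{eq:lambda}, we obtain that
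\begin{equation}\label{eq:disint}
\lambda\text{ is the distribution of }(x,Y(x)),\text{ where }x\sim\beta\text{ is independent of }Y.
\end{equation}
Passing to supports gives the first claim. The second follows from $T_iY_\omega=Y_{(i,\omega_1,\omega_2,\dots)}$ and $p_i>0$.

(ii). By \eqref{eq:disint}, there is $\omega$ such that $\Lambda_\omega$ is a graph and contains a point $(x_0,y_0)\in\INT(K)$. Choose open balls $U_0$ and $V$ centred at $x_0$ and $y_0$ with $W=U_0\times V\subseteq K$. Let $V'$ be concentric with $V$ and of half its radius. By compactness, after shrinking $U_0$ and taking $r$ large, $K'=\varphi_{\omega,r}(K)$ satisfies
\[
\emptyset\ne K'\cap(U_0\times\R^m)\subseteq U_0\times V'.
\]
Apply Lemma~\ref{lem:convex}(i) and (iii) to the $r$-th iterated dissection. This gives $W\cap\INT(K')=W\cap\Pi$ with an open convex polyhedron $\Pi$. The convex set $\Pi\cap(U_0\times\R^m)$ meets $U_0\times V'$ and misses $U_0\times(V\setminus V')$, so it lies in $W$. Therefore $K'$ agrees over $U_0$ with the closure of $\Pi$. Applying $\varphi_{\omega,r}^{-1}$, we see that $K$ agrees with a $d$-dimensional convex polyhedron over some open ball $U\subseteq B$.

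So the $K_x$, $x\in U$, are $m$-dimensional convex polytopes, and their support function in a direction $u$ is concave in $x$. By (i) it equals $\max_{Y'\in\mathcal Y}\langle u,Y'(x)\rangle$, which is convex in $x$. Hence it is affine. By \eqref{eq:disint}, $Y(x)$ is uniform on $K_x$ for almost all $x\in U$, and by continuity for all $x\in U$.
\end{proof}

\section{Rigidity of linear families of polytopes\label{sec:rigid}}

The properties in Lemma~\ref{lem:graphs}(ii) already force a product structure. We prove this in homogeneous form.

\begin{lem}\label{lem:rigid}
Let $U\subseteq\R^q$ be a non-empty open convex cone, and let $Y:\R^q\to\R^m$ be a bounded random linear map, where $q,m\ge1$. Suppose that, for each $x\in U$, $Y(x)$ is uniformly distributed on an $m$-dimensional convex polytope $P_x$, and that $P_{x+x'}=P_x+P_{x'}$ on $U$. Then there are a decomposition $\R^m=N_1\oplus\dots\oplus N_s$, a linear map $t$, and pairwise non-proportional linear functions $\ell_j$, positive on $U$, such that almost surely
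\[
Y(x)=t(x)+\ell_1(x)Z_1+\dots+\ell_s(x)Z_s\qquad\text{for all }x\in\R^q.
\]
Here $(Z_1,\dots,Z_s)$ is uniformly distributed on a product of full-dimensional convex polytopes $P_j\subseteq N_j$.
\end{lem}

\begin{proof}
\emph{Step 1. Extension of the family.} For $x,x'\in U$, a positive multiple of $P_{x'}$ is a Minkowski summand of $P_x$. So all $P_x$ have the same normal fan, and each vertex is a linear function $v(x)$, which we extend to $\R^q$. For an edge $e=vv'$ we have $v(x)-v'(x)=\ell_e(x)u_e$, where $u_e$ is a fixed vector and $\ell_e$ is linear and positive on $U$. Following the idea of type cones \cite{M73}, put
\[
C=\{x:\ell_e(x)>0\text{ for all }e\},\qquad P_x=\CONV\{v(x):v\text{ a vertex}\}\quad\text{for }x\in\overline C.
\]
Let $u$ be interior to the normal cone of $v$. Every other vertex is joined to $v$ by an edge path along which $\langle u,\cdot\rangle$ increases strictly. This remains true for $x\in C$, and it remains true weakly for $x\in\overline C$. Hence the support function of $P_x$ is $\langle u,v(x)\rangle$ on the normal cone of $v$. It follows that $P_x$ is additive on $\overline C$ and has constant normal fan on $C$.

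The barycentric subdivision of $P_x$ shows that, for a polynomial $f$, the expression
\[
\VOL(P_x)\,\mathbb Ef(Y(x))-\int_{P_x}f
\]
is a polynomial in $x\in C$. It vanishes on $U$, hence on $C$. So $Y(x)$ is uniform on $P_x$ for all $x\in C$. By continuity, for $x\in\overline C$ we have $Y(x)\in P_x$ almost surely, and $Y(x)$ is uniform on $P_x$ if $\dim P_x=m$.

Fix $x_1\in U$, a facet $F$ of the cone $\overline C$, and a relative interior point $x_0$ of $F$. Some $\ell=\ell_e$, $e=vv'$, vanishes on $F$; we normalize it by $\ell(x_1)=1$. The points $x_\varepsilon=x_0+\varepsilon x_1$, $0<\varepsilon<1$, lie in $C$.

\emph{Step 2. We have $\dim P_{x_0}<m$.} Suppose not. Let $u$ be interior to the normal cone of $v$. For $x=x_\varepsilon$ and sufficiently small $\delta>0$, the cap
\[
\{y\in P_x:\langle u,v(x)-y\rangle\le\delta\}
\]
has volume $c\delta^m$, where $c$ does not depend on $\varepsilon$. For $x=x_0$ it has volume $c_0\delta^m$ with $c_0<c$. Indeed, the normal cone at $v(x_0)=v'(x_0)$ contains the normal cones of both $v$ and $v'$, so the tangent cone is strictly smaller. On the other hand, $\langle u,v(x_1)-Y(x_1)\rangle\ge0$ gives
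\[
\langle u,v(x_\varepsilon)-Y(x_\varepsilon)\rangle\ge\langle u,v(x_0)-Y(x_0)\rangle
\]
almost surely. Comparing the probabilities of the two caps, we get $c/\VOL(P_{x_\varepsilon})\le c_0/\VOL(P_{x_0})$. As $\varepsilon\to0$ this yields $c\le c_0$, a contradiction.

\emph{Step 3. Splitting off a factor.} Subtracting one vertex function from $Y$, we may assume that $0$ is a vertex of every $P_x$. The linear hull $L$ of $P_{x_0}$ is a proper subspace. It is spanned by the $u_e$ for which $\ell_e$ does not vanish on $F$, so it contains $P_x$ for all $x\in F$. Let $\rho:\R^m\to\R^m/L$ be the quotient map. Then $\rho Y$ vanishes on $F$ almost surely, whence
\[
\rho Y(x)=\ell(x)Z,\qquad\text{where }Z=\rho Y(x_1).
\]
For $z\in\INT(\rho P_{x_1})$ put $G_z=P_{x_1}\cap\rho^{-1}(z)$. Let $\VOL_L$ be the volume in translates of $L$. Since $Z=\rho Y(x_\varepsilon)/\varepsilon$ and $P_{x_\varepsilon}=P_{x_0}+\varepsilon P_{x_1}$, the density of $Z$ is proportional to
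\[
\VOL_L\big(P_{x_\varepsilon}\cap\rho^{-1}(\varepsilon z)\big)=\VOL_L(P_{x_0}+\varepsilon G_z).
\]
This holds for every $\varepsilon$, and the right-hand side tends to $\VOL_L(P_{x_0})>0$. So the density is constant. It is also proportional to $\VOL_L(G_z)$. Hence all $G_z$ have the same volume.

Now $(1-\theta)G_z+\theta G_{z'}\subseteq G_{(1-\theta)z+\theta z'}$ for $0<\theta<1$. The Brunn--Minkowski theorem and its equality case \cite[Theorem~7.1.1]{S14} show that this inclusion is an equality and that all $G_z$ are translates of each other. Their centroids therefore depend affinely on $z$. Thus $P_{x_1}$ is the sum of a polytope in $L$ and a polytope in a complement $N_1$ of $L$.

All $P_x$, $x\in U$, have the same facet normals. So each of them is the sum of its projections to $N_1$ and $L$. The $N_1$-component of $Y(x)$ is $\ell(x)Z_1$, where $Z_1$ is uniform on a polytope. If $L\ne\{0\}$, the $L$-component of $Y$ satisfies the hypotheses of the lemma in smaller dimension. The two components of $Y(x_1)$ are independent. Induction on $m$ gives the claim, after factors with proportional functions $\ell_j$ have been merged.
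\end{proof}

\section{Reduction to convex polytopes\label{sec:proofs}}

We first note that \emph{every cut in a gc-dissection of a box into boxes splits one factor of a box}. Indeed, if a box is cut by a hyperplane and both parts are unions of boxes, then the hyperplane contains a facet of a box. So it has an equation $\langle u,z_j\rangle=c$, both parts are boxes, and we can continue inductively.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\emph{Necessity.} Take a convex $n$-self-affinity of $K$. Identify $\R^k$ with $\{1\}\times\R^k\subseteq\R^{k+1}$. By Lemma~\ref{lem:graphs}(ii), Lemma~\ref{lem:rigid} applies on the cone over $U$. After the coordinate change $y\mapsto y-t(x)$, the set $\mathcal Y$ consists of the maps $x\mapsto\sum_j\ell_j(x)z_j$ with $z\in P=P_1\times\dots\times P_s$. So $K=B\ltimes P$ by Lemma~\ref{lem:graphs}(i).

Since $T_i(\mathcal Y)\subseteq\mathcal Y$, the injective affine map $T_i$ induces an affine automorphism $\psi_i$ of $\R^m$ with $\psi_i(P)\subseteq P$ and $\varphi_i(K)=B\ltimes\psi_i(P)$. Its linear part $M$ satisfies
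\[
\ell_j(g_i^{-1}x)\,A_iz=\sum_{j'}\ell_{j'}(x)\,(Mz)_{j'}\qquad\text{for }z\in N_j,\ x\in\R^k.
\]
Thus $(Mz)_{j'}\ne0$ implies that $\ell_{j'}\circ g_i$ is proportional to $\ell_j$. There is only one such index $j'=\sigma(j)$, and different $j$ give different $j'$. So $\sigma$ is a permutation, and $M(N_j)=N_{\sigma(j)}$ because $M$ is invertible. Hence $\psi_i(P)$ is an admissible box. Over $U$ no $\ell_j$ vanishes, so the boxes $\psi_i(P)$ form a dissection of $P$.

Suppose that the given dissection is a gc-dissection. Each intermediate body is a union of pieces, so it equals $B\ltimes R$, where $R$ is the union of the corresponding boxes. Suppose that $(B\ltimes R')\cap(B\ltimes R'')$ lies in a hyperplane $H$. Choose $x\in U$ with $\{x\}\times\R^m\not\subseteq H$. The fibre over $x$ shows that $R'\cap R''$ lies in a hyperplane. So we obtain a gc-dissection of $P$.

If $\ell_j(x)=0$, then the fibre $K_x$ lies in $\{y_j=0\}$. So no $\ell_j$ vanishes on $\INT(K)$. If $\INT(K)$ is connected, positivity on $U$ gives $\ell_j\ge0$ on $B$.

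\emph{Sufficiency.} Let $K=B\ltimes P$, and let $R$ be an admissible box. Write $\ell_{\sigma(j)}\circ g=\kappa_j\ell_j$ and $R_{\sigma(j)}=M_jP_j+c_j$. The affine map $(x,y)\mapsto(gx,y')$ with
\[
y'_{\sigma(j)}=\kappa_j\big(M_jy_j+\ell_j(x)c_j\big)
\]
sends $K$ onto $B\ltimes R$.

On an open convex set $W\subseteq K$, each $\ell_j$ has constant non-zero sign. So $z_j=y_j/\ell_j(x)$ is defined there, and $W\cap\INT(B\ltimes R)$ is given by $z\in\INT(R)$. Each facet inequality $\langle u,z_j\rangle<c$ becomes linear in $(x,y)$ after multiplication by $\ell_j(x)$. Hence a dissection of $P$ into $n$ admissible boxes yields a convex $n$-self-affinity of $K$. Finally, a cut of a box along $\langle u,z_j\rangle=c$ yields a glass-cut of its twisted product along $\langle u,y_j\rangle=c\,\ell_j(x)$.
\end{proof}

For glass-cuts, one factor carries a self-affinity of its own.

\begin{lem}\label{lem:factor}
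If $P=P_1\times\dots\times P_s$ has a gc-dissection into at least two admissible boxes, then the factor $P_i$ that is split by the first cut is gc-self-affine.
\end{lem}

\begin{proof}
Call a polytope \emph{good} if it has a gc-dissection into one or more affine images of $P_i$. Let $r$ be the number of good factors of $P$. Every final piece has $r$ good factors, too.

We claim that every intermediate box has at least $r$ good factors. Let $R$ be split in its $j$-th factor into $R'$ and $R''$, and assume the claim for these two. If $R'_j$ and $R''_j$ are both good, so is $R_j$, and $R$ has as many good factors as $R'$. Otherwise one of $R',R''$ has $r$ good factors in positions different from $j$, and these are factors of $R$. This proves the claim.

Now let $R',R''$ arise from the first cut. As $P_i$ is good, they have only $r-1$ good factors in positions different from $i$. So $R'_i$ and $R''_i$ are good, and $P_i=R'_i\cup R''_i$ is gc-self-affine.
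\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a simple twisted product, every affine image of $P$ is admissible. So all the stated conditions are sufficient by Theorem~\ref{thm:convex}.

Conversely, let $K=B\ltimes P$ be as in the gc-version of Theorem~\ref{thm:convex}. For each $i$, $K$ is the simple twisted product of the body $B\ltimes\prod_{j\ne i}P_j$ and $P_i$, with the function $\ell_i$. Lemma~\ref{lem:factor} now gives (i). If some $P_i$ is a segment, then $K$ is a truncated cylinder. So assume that all $m_j\ge2$.

For $d=2$ this forces $k=0$. Then $K$ is a convex polygon, and \cite[Theorem~1]{R24} gives (ii). If $\INT(K)$ is connected and $k\le1$, then $B$ is a point or an interval on which all $\ell_j\ge0$, so $K$ is a convex polytope. This gives (iii). For $d=4$ it leaves only $k=2$ and $s=1$. Then $P$ is an $n$-gc-self-affine convex polygon, hence a triangle or a quadrangle. A simple twisted product with the triangle $\CONV\{0,e_1,e_2\}$ is a truncated cylinder, since $y_2$ ranges between $0$ and $\ell_1(x)-y_1$. This gives (iv).
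\end{proof}

\section{Weights of quadrangles\label{sec:weights}}

A convex quadrangle $R=q_1q_2q_3q_4$ has unique positive \emph{weights} $R(q_i)$ with $R(q_1)+R(q_3)=R(q_2)+R(q_4)=2$ that satisfy the \emph{relation}
\[
R(q_1)q_1+R(q_3)q_3=R(q_2)q_2+R(q_4)q_4.
\]
The weights determine the affine type, and the relation persists when an affine function is applied to the vertices. The \emph{parameters} at $q_1$ are $a=R(q_1)-R(q_4)$ and $b=R(q_1)-R(q_2)$. In their terms, the weights are
\begin{equation}\label{eq:weights}
1+\tfrac{a+b}2,\qquad1+\tfrac{a-b}2,\qquad1-\tfrac{a+b}2,\qquad1-\tfrac{a-b}2.
\end{equation}
A renumbering of the vertices permutes $a,b$ and changes their signs. Trapezoids are characterized by $ab=0$.

From now on $Q=Q[x,y]$ has algebraically independent $x,y$. Then its parameters $a,b$ are algebraically independent as well. Affine images of $Q$ are called \emph{copies}.

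We regard $\mathbb Q(a,b)$ as a field of rational functions and expand at $a=b=0$, which represents the parallelogram. The symbol $O_j$ stands for $0$ or for a quotient $f/g$ of polynomials such that the lowest degree in $f$ exceeds that in $g$ by at least $j$. The \emph{linear part} of an element $O_1$ is the homogeneous rational function of degree one, possibly $0$, that differs from it by $O_2$.

Put $\mathcal E=\{\pm a,\pm b\}$. Adjacent weights $w,w'$ of a copy satisfy
\[
w=1+O_1,\qquad w-w'\in\mathcal E,\qquad w/w'=1+(w-w')+O_2.
\]
If two copies have the same parameters at corresponding vertices up to $O_2$, then all their corresponding weights are equal, by \eqref{eq:weights}. We shall also use that
\begin{equation}\label{eq:fact}
(\xi-\delta)(\eta-\delta')\ne\xi\eta\qquad\text{for }\xi,\eta,\delta,\delta'\in\mathcal E\text{ with }\xi\eta=\pm ab.
\end{equation}
Indeed, in case of equality, unique factorization would force $\delta=-\xi$ and $\delta'=-\eta$, and then the left-hand side is $4\xi\eta$.

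Suppose that a convex quadrangle is cut into two along a segment between relative interior points of opposite sides. If two of the three quadrangles involved are copies, we call the third one \emph{composite}. The next proof uses the multiplication rule from \cite[Section~5]{R24}.

\begin{lem}\label{lem:composite}
The parameters $a',b'$ of a composite quadrangle are $O_1$ and satisfy $a'b'=\epsilon ab+O_3$ with $\epsilon\in\{0,2,-2\}$.
\end{lem}

\begin{proof}
The lines carrying the two sides that are cut meet in a point, because $Q$ is no trapezoid. Take this point as the origin. Let $R=q_1q_2q_3q_4$ be one of the three quadrangles, with $q_1q_4$ and $q_2q_3$ on these lines and with parameters $a_R,b_R$ at $q_1$. Its relation gives $q_4=\alpha_+q_1$ and $q_3=\alpha_-q_2$, where $\alpha_+=R(q_1)/R(q_4)$ and $\alpha_-=R(q_2)/R(q_3)$. With $\tau(\alpha)=\frac{\alpha-1}{\alpha+1}$, this reads $\tau(\alpha_\pm)=a_R/(2\pm b_R)$.

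The ratios $\alpha_\pm$ of the large quadrangle are the products of those of its parts. Moreover, $\tau(1/\alpha)=-\tau(\alpha)$ and $\tau(\alpha\alpha')=\frac{\tau(\alpha)+\tau(\alpha')}{1+\tau(\alpha)\tau(\alpha')}$. Hence there are signed permutations $(a_1,b_1)$ and $(a_2,b_2)$ of $(a,b)$ such that
\[
\tau_\pm:=\frac{a'}{2\pm b'}
=\frac{\frac{a_1}{2\pm b_1}+\frac{a_2}{2\pm b_2}}{1+\frac{a_1a_2}{(2\pm b_1)(2\pm b_2)}}
=\frac{a_1+a_2}2\mp\frac{a_1b_1+a_2b_2}4+O_3.
\]
If $a_2=-a_1$, then $b_2=\pm b_1$, and in both cases $\tau_+=-\tau_-$. This is impossible, as the real numbers $\tau_\pm$ are non-zero and have the same sign. So $a_1+a_2\ne0$, and
\[
a'=\frac{4\tau_+\tau_-}{\tau_++\tau_-}=a_1+a_2+O_2,\qquad
b'=\frac{2(\tau_--\tau_+)}{\tau_++\tau_-}=\frac{a_1b_1+a_2b_2}{a_1+a_2}+O_2.\qedhere
\]
\end{proof}

\section{Almost no convex quadrangle is $4$-self-affine\label{sec:four}}

We first list the possible configurations, see Figure~\ref{fig:types}.

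\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.65,font=\scriptsize]
\foreach \s in {0,1.5,3,4.5,6} \draw[thick] (\s,0) rectangle (\s+1,1);
\draw (.6,0) node[below]{$m$}--(.6,.6) node[below left]{$o$}--(0,.6) node[left]{$m'$} (.6,.6)--(1,1);
\draw (0,0) node[below]{$q_0$} (1,0) node[below]{$q_1$} (1,1) node[above]{$q_2$} (0,1) node[above]{$q_3$} (.5,-.4) node{(C)};
\begin{scope}[xshift=1.5cm]
\draw (.6,0) node[below]{$m$}--(.45,.65) node[above left]{$o$}--(0,.55) node[left]{$m'$} (.45,.65)--(.55,1) node[above]{$u'$} (.525,.325) node[left]{$t$}--(1,1);
\draw (0,0) node[below]{$q_0$} (1,0) node[below]{$q_1$} (1,1) node[above]{$q_2$} (0,1) node[above]{$q_3$} (.5,-.4) node{(P)};
\end{scope}
\begin{scope}[xshift=3cm]
\draw (0,1) node[above]{$v_1$}--(.45,.45) node[above right]{$o$}--(1,0) node[below]{$v_3$} (.45,.45)--(.25,.25) node[right]{$o'$}--(.35,0) node[below]{$v_4$} (.25,.25)--(0,.35) node[left]{$v_6$};
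\draw (1,1) node[above]{$v_2$} (0,0) node[below]{$v_5$} (.5,-.4) node{(H1)};
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw (0,1) node[above]{$v_1$}--(.35,.45) node[left]{$o$}--(.4,0) node[below]{$v_3$} (.35,.45)--(.65,.55) node[right]{$o'$}--(1,0) node[below]{$v_4$} (.65,.55)--(.6,1) node[above]{$v_6$};
\draw (0,0) node[below]{$v_2$} (1,1) node[above]{$v_5$} (.5,-.4) node{(H2)};
\end{scope}
\begin{scope}[xshift=6cm]
\draw (0,1) node[above]{$v_1$}--(.35,.55) node[left]{$o$}--(.35,0) node[below]{$v_3$} (.35,.55)--(.65,.55) node[right]{$o'$}--(.65,0) node[below]{$v_4$} (.65,.55)--(1,1) node[above]{$v_6$};
\draw (0,0) node[below]{$v_2$} (1,0) node[below]{$v_5$} (.5,-.4) node{(H3)};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Configurations from Lemma~\ref{lem:types}.\label{fig:types}}
\end{figure}

\begin{lem}\label{lem:types}
Every dissection of $Q$ into four copies that is not a gc-dissection yields one of the following configurations.
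\begin{itemize}
\item[(T)] $Q=q_1q_2q_3q_4$ has a piece $q_1q_2q_3q_4'$ with $q_4'$ strictly between $q_3$ and $q_4$.
\item[(X)] $Q=q_1q_2q_3q_4$ has the pieces $q_im_iom_{i-1}$, where $m_i\in q_iq_{i+1}$ and indices are taken modulo $4$.
\item[(C)] A quadrangle $R=q_0q_1q_2q_3$ is dissected into $P=q_0mom'$, $L=mq_1q_2o$ and $L'=m'q_3q_2o$, where $m\in q_0q_1$ and $m'\in q_0q_3$. One of $R,P,L,L'$ is composite, and the others are copies.
\item[(P)] $R=Q=q_0q_1q_2q_3$ has the pieces $P=q_0mom'$, $L=mq_1q_2t$, $L'=m'q_3u'o$ and $A=otq_2u'$, where $m\in q_0q_1$, $m'\in q_0q_3$, $t\in mo$ and $u'\in q_3q_2$.
\item[(H)] The pieces are $A=ov_1v_2v_3$, $B=ov_3v_4o'$, $C=o'v_6v_1o$ and $D=o'v_4v_5v_6$, where $v_1,\dots,v_6$ lie in this order on the boundary of $Q$. Here $Q=v_1v_2v_3v_5$ {\rm(H1)}, $Q=v_1v_2v_4v_5$ {\rm(H2)} or $Q=v_1v_2v_5v_6$ {\rm(H3)}.
\end{itemize}
\end{lem}

\begin{proof}
A \emph{node} is a vertex of a piece that lies in $\INT(Q)$. It is \emph{flat} if some piece has the angle $\pi$ there. An \emph{edge} is a non-degenerate segment that is the intersection of two pieces. A \emph{chord} is a segment through $\INT(Q)$ with both ends on the boundary. Every node lies in at least three pieces, and three pieces have at most one common point.

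If a node lies in all four pieces, then it is the only node, and its four edges end on the boundary. We get a gc-dissection if it is flat, and (X) otherwise.

So let every node lie in exactly three pieces. Any two nodes share two pieces and are therefore joined by an edge. Three nodes would have a common piece, whose boundary would be a triangle. Hence there are at most two nodes.

If all nodes are flat, we have a gc-dissection. Indeed, this is clear if there is no node. Otherwise, the straight angle at some node is bounded by two edges that form a chord, or else the edge between the two nodes extends to a chord. Cut along this chord and repeat the argument.

So let $o$ be a node that is not flat. There are three cases.

\emph{Case 1. There is no other node, or the other node $o'$ is flat and $oo'$ does not bound its straight angle.} Then a chord cuts off one piece. The remaining convex polygon $R$ is divided into three pieces by segments from $o$. If $R$ is a triangle, we have (T). Otherwise $R$ is a composite quadrangle. Each of the three pieces has exactly one vertex off the segments from $o$, and this is a vertex of $R$. So exactly one segment ends at a vertex of $R$, which gives (C).

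\emph{Case 2. The other node $o'$ is flat, and $oo'$ extends beyond $o'$ to the boundary.} Then three segments from $o$ divide $Q$ into three convex sectors. One sector is split into two pieces by an edge from $o'$ to a boundary point $v$. If $v$ is not a vertex of $Q$, this sector is a composite quadrangle, and we get (C) as before. Otherwise it is a pentagon. Then all four vertices of $Q$ lie off the three segments, and we get (P).

\emph{Case 3. The other node $o'$ is not flat.} The edges at $o$ and $o'$ cut out four pieces as in (H). The vertices of $Q$ are $v_2$, $v_5$ and two of $v_1,v_3,v_4,v_6$. Up to symmetry, these two are $\{v_1,v_3\}$, $\{v_1,v_4\}$ or $\{v_1,v_6\}$.
\end{proof}

\begin{lem}\label{lem:TX}
The configurations {\rm(T)} and {\rm(X)} do not occur.
\end{lem}

\begin{proof}
(T). Apply an affine function vanishing on the line $q_3q_4$ to the relations of $Q$ and of the piece. It shows that the quotient of the weights at $q_1$ and $q_2$ is the same for both. By \eqref{eq:weights} and unique factorization, this quotient determines all weights of a copy. So $q_4'=q_4$, a contradiction.

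(X). Put $w_i=Q(q_i)$. Let $h_i$ be the affine function that vanishes on $q_iq_{i+1}$ and has $h_i(q_{i+2})=w_{i+3}$. Then $h_i(q_{i+3})=w_{i+2}$. Evaluation at $q_i,q_{i+1},q_{i+2}$ shows that
\[
1-\frac{h_{i-1}}{w_{i+2}}-\frac{h_{i+1}}{w_{i+3}}=\frac{w_{i+2}-w_{i+1}}{w_{i+2}w_{i+3}}\,h_i.
\]
The relations of the two pieces at $m_i$ give $h_{i-1}(m_i)=\alpha_ih_{i-1}(o)$ and $h_{i+1}(m_i)=\beta_ih_{i+1}(o)$, where $\alpha_i$ and $\beta_i$ are quotients of adjacent weights. Subtracting the values of the above identity at $o$ and at $m_i$, we get
\[
\frac{\alpha_i-1}{w_{i+2}}\,h_{i-1}(o)-\frac{w_{i+2}-w_{i+1}}{w_{i+2}w_{i+3}}\,h_i(o)+\frac{\beta_i-1}{w_{i+3}}\,h_{i+1}(o)=0,\qquad i=1,\dots,4.
\]
All twelve coefficients have their linear parts in $\mathcal E$. So the determinant of this system is $\Delta(a,b)+O_5$, where $\Delta$ is an integer form of degree four. Modulo $2$, the value $\Delta(1,1)$ is the determinant of the circulant matrix with first row $(1,1,0,1)$, which is $-3$. Hence $\Delta\ne0$, and all $h_i(o)$ vanish. This is absurd.
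\end{proof}

\begin{lem}\label{lem:CP}
The configurations {\rm(C)} and {\rm(P)} do not occur.
\end{lem}

\begin{proof}
In (C) put $t=o$ and $u'=q_2$. Then $L=mq_1q_2t$ and $L'=m'q_3u'o$ in both cases. By the symmetry of (C), we may assume that $L$ is a copy. Choose coordinates with
\begin{gather*}
q_0=(0,0),\quad q_1=(1,0),\quad q_3=(0,1),\quad q_2=(1+\xi,1+\eta),\\
m=(s,0),\quad m'=(0,s'),\quad o=\big(s(1+\bar\xi),\,s'(1+\bar\eta)\big).
\end{gather*}
Up to $O_2$, the numbers $-\xi,-\eta$ are the parameters of $R$ at $q_2$, and $-\bar\xi,-\bar\eta$ are those of $P$ at $o$. Coordinates of $o,t,u'$ are indicated by subscripts. Put
\[
\mu=1-s,\qquad\mu'=1-s',\qquad\delta=L(m)-L(t),\qquad\delta'=L'(m')-L'(o).
\]
The relation of $L$ can be written as $\delta(m-q_1)=L(t)(t-m)-L(q_2)(q_2-q_1)$. Its second coordinate gives $H:=L(q_2)(1+\eta)=L(t)t_2$. In the same way, $H':=L'(o)o_1=L'(u')u'_1$. Since $t\in mo$ and $u'\in q_3q_2$, the remaining coordinates of the two relations give
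\begin{equation}\label{eq:lateral}
\delta\mu=H\Big(\frac{\xi}{1+\eta}-\frac{s\bar\xi}{s'(1+\bar\eta)}\Big),\qquad
\delta'\mu'=H'\Big(\frac{\eta}{1+\xi}-\frac{s'\bar\eta}{s(1+\bar\xi)}\Big).
\end{equation}

\emph{Step 1. We have $\mu,\mu'=O_1$ and}
\begin{equation}\label{eq:height}
s'(1+\bar\eta)=(1+\eta)\,L(q_2)/L(t)+O_2.
\end{equation}
In (C), equation \eqref{eq:height} holds without error term, since $t=o$. Likewise $s(1+\bar\xi)=(1+\xi)L'(q_2)/L'(o)$. This proves the claim for (C).

In (P), solve the relations of $L$ and $L'$ for $t$ and $u'$, and substitute into the relation of $A$. This gives two linear equations for $s,s'$ over $\mathbb Q(a,b)$. If terms $O_1$ in the coefficients are neglected, then $t$ and $u'$ both become $(s,1)$, and the equations become $(s+1,s'+1)=(2s,2)$. So $s,s'=1+O_1$. It follows that $u'_1=1+O_1$, and $u'\in q_3q_2$ gives $u'_2=1+\eta+O_2$. The second coordinate of the relation of $A$ now yields $o_2=t_2+O_2$, which is \eqref{eq:height}.

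\emph{Step 2. Comparison of linear parts.} By Step 1, $H,H'=1+O_1$, and the left-hand sides in \eqref{eq:lateral} are $O_2$. Hence $\bar\xi=\xi+O_2$ and $\bar\eta=\eta+O_2$. At most one of $P,R$ is composite, so by Lemma~\ref{lem:composite} neither is. Thus both are copies, $\bar\xi=\xi$ and $\bar\eta=\eta$.

From now on, the letters $\xi,\eta,\mu,\mu',\delta,\delta'$ denote linear parts. Then $\xi\eta=\pm ab$, and \eqref{eq:lateral} gives
\[
\mu(\xi-\delta)=\xi\mu',\qquad\mu'(\eta-\delta')=\eta\mu.
\]
By \eqref{eq:height}, $\mu'=L(t)-L(q_2)$. So $-\delta$ and $\mu'$ are the parameters of $L$ at $t$, and $\delta\mu'=\pm ab\neq0$. Consequently,
\[
(\xi-\delta)(\eta-\delta')=\xi\eta.
\]
In (P) this contradicts \eqref{eq:fact}. In (C) the composite quadrangle must be $L'$. By Step 1, $-\delta'$ and $\mu$ are the linear parts of its parameters at $o$. Lemma~\ref{lem:composite} gives
\[
\epsilon ab=\delta'\mu=\frac{-\eta\delta}{\xi-\delta}\cdot\frac{\xi\mu'}{\xi-\delta}=\pm\frac{a^2b^2}{(\xi-\delta)^2}
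\]
with $\epsilon\in\{0,2,-2\}$. This is impossible, because $ab$ is not a constant multiple of a square.
\end{proof}

\begin{lem}\label{lem:H}
The configuration {\rm(H)} does not occur.
\end{lem}

\begin{proof}
We write $\equiv$ for equality up to $O_1$.

(H1). Let $h$ be the affine function that vanishes at $v_5,v_6,v_1$ and has $h(v_3)=1$. The relations of $Q,A,C,D$ give, in this order, $h(v_2)\equiv1$, $h(o)\equiv0$, $h(o')\equiv0$ and $h(v_4)\equiv0$. The relation of $B$ then gives $0\equiv1$.

(H2). Let $h$ vanish at $v_2,v_3,v_4$, with $h(v_1)=1$. The relations of $Q,A,B$ give $h(v_5)\equiv h(o)\equiv h(o')\equiv1$. Then $C$ gives $h(v_6)\equiv1$, whereas $D$ gives $h(v_6)\equiv2$.

(H3). Let $h$ vanish at $v_2,\dots,v_5$, with $h(v_1)=1$. The relations of $A,B,D,Q$ give
\begin{equation}\label{eq:cycle}
\frac{h(o)}{h(v_1)}=\frac{A(v_1)}{A(o)},\quad
\frac{h(o')}{h(o)}=\frac{B(o)}{B(o')},\quad
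\frac{h(v_6)}{h(o')}=\frac{D(o')}{D(v_6)},\quad
\frac{h(v_1)}{h(v_6)}=\frac{Q(v_6)}{Q(v_1)}.
\end{equation}
The relation of $C$ gives $h(o')+h(v_1)=h(v_6)+h(o)+O_2$, and hence
\begin{equation}\label{eq:AD}
A(v_1)/A(o)=D(v_6)/D(o')+O_2.
\end{equation}
The product of the right-hand sides in \eqref{eq:cycle} is $1$. The field automorphism $(a,b)\mapsto(-a,-b)$ exchanges the weights of opposite vertices in every copy. Applying it, we get
\begin{equation}\label{eq:opposite}
\frac{A(v_3)}{A(v_2)}\cdot\frac{B(v_4)}{B(v_3)}\cdot\frac{D(v_5)}{D(v_4)}\cdot\frac{Q(v_2)}{Q(v_5)}=1.
\end{equation}

Now let $f$ be the affine function that vanishes at $v_1,v_6$ and has $f(o)=1$. Put $\kappa=C(o)/C(o')$, $\gamma=A(o)/A(v_3)$ and $\gamma'=D(o')/D(v_4)$. The relations of $C,A,D,Q$ give
\[
f(o')=\kappa,\quad f(v_3)=\gamma+\frac{A(v_2)}{A(v_3)}f(v_2),\quad f(v_4)=\kappa\gamma'+\frac{D(v_5)}{D(v_4)}\cdot\frac{Q(v_2)}{Q(v_5)}f(v_2).
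\]
Insert this into the relation of $B$. The terms with $f(v_2)$ cancel by \eqref{eq:opposite}, and there remains
\begin{equation}\label{eq:last}
B(o)-\kappa B(o')=\gamma B(v_3)-\kappa\gamma'B(v_4).
\end{equation}
Since $B(o)-B(o')=B(v_3)-B(v_4)$, this implies $\gamma=\gamma'+O_2$. Together with \eqref{eq:AD}, it shows that $A$ and $D$ have the same parameters at $o$ and $o'$. So $\gamma=\gamma'$.

Put $\xi=B(o)-B(v_3)=B(o')-B(v_4)$ and $\eta=B(v_3)-B(v_4)$. Then \eqref{eq:last} becomes
\[
\xi(1-\kappa)=(\gamma-1)\big(\eta+(1-\kappa)B(v_4)\big).
\]
The linear parts $\delta,\delta'\in\mathcal E$ of $\gamma-1$ and $\kappa-1$ therefore satisfy $-\xi\delta'=\delta(\eta-\delta')$. This means $(\xi-\delta)(\eta-\delta')=\xi\eta$, contrary to \eqref{eq:fact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $x,y$ be algebraically independent. Then $Q[x,y]$ is not a trapezoid, so it is not $4$-gc-self-affine by \cite[Theorem~1(iii)]{R24}. By Lemmas~\ref{lem:types}--\ref{lem:H}, it is not $4$-self-affine. It is neither $2$- nor $3$-self-affine, because the parameters of all such quadrangles satisfy non-trivial polynomial equations over $\mathbb Q$ \cite{RZ25}.

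By the Tarski--Seidenberg theorem, the set $\Sigma$ of all $(x,y)$ for which $Q[x,y]$ is $n$-self-affine for some $n\in\{2,3,4\}$ is described by sign conditions on finitely many non-zero integer polynomials. Let $\Phi$ be their product. Each component of $\{\Phi\ne0\}$ is contained in $\Sigma$ or disjoint from it. Being open, it contains an algebraically independent pair, so it is disjoint from $\Sigma$. The cases $n\ge5$ are \cite[Theorem~2]{R24}.
\end{proof}

\begin{rem}
In contrast to the glass-cut case, the exceptional quadrangles for $n=4$ are not all trapezoids. Choose $c\in(\frac12,1)$ such that $r=1-c+c^2$ satisfies $\frac1c+\frac1r=3$. Let $q_1q_2q_3q_4$ have weights proportional to $(1,c,c^2,r)$. It is not a trapezoid. For $q_4'=(1-cr)q_3+cr\,q_4$, the quadrangle $q_1q_2q_3q_4'$ has weights proportional to $(c,c^2,r,1)$, so it is of the same affine type. The remaining triangle splits into three more quadrangles of this type: join its centroid to the points that divide its sides cyclically in the ratio $\frac1{3c}:\frac1{3r}$.
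\end{rem}

\end{document}
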